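\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\DHA}{\mathsf{DHA}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sUp}{{\Uparrow}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\begin{document}

\title[Profinite completions and diamond Heyting algebras]{Profinite completions and diamond Heyting algebras: a short proof}
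\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Bezhanishvili, N.~Bezhanishvili, Moraschini, and Stronkowski showed that all profinite members of a variety of Heyting algebras are profinite completions exactly when the variety consists of diamond Heyting algebras. We give a short proof of this theorem. Necessity follows from one gluing construction and one ultrafilter limit, with no case analysis of forbidden posets. For sufficiency, we show that a profinite diamond Heyting algebra is the profinite completion of a subalgebra with explicit generators, so that no topology has to be constructed or proved compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse limits of finite algebras are called \emph{profinite}. The basic example is the \emph{profinite completion} $\widehat{\B}$ of an algebra $\B$, which is the inverse limit of its finite quotients. It is natural to ask when all profinite algebras of a given kind arise in this way.

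For Heyting algebras this is a question about prime spectra. The profinite Heyting algebras are the algebras $\Up(X)$ of upsets of posets $X$ whose principal upsets are finite \cite{BB08}. The algebra $\widehat{\B}$ is obtained by taking for $X$ the set of those prime filters of $\B$ that are contained in only finitely many others \cite{BGMM06}. Whether every profinite Heyting algebra is a profinite completion was asked in \cite{BM09}. G.~Bezhanishvili, N.~Bezhanishvili, Moraschini, and Stronkowski gave a negative answer and determined the varieties in which the answer is positive. These are the subvarieties of the variety $\DHA$ of \emph{diamond Heyting algebras} (Definition~\ref{def:diamond}).

\begin{Main}[{\cite[Thm.~6.1]{BBMS21}}]
For a variety $\V$ of Heyting algebras, every profinite member of $\V$ is isomorphic to the profinite completion of a Heyting algebra if and only if $\V\subseteq\DHA$.
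\end{Main}

The proof in \cite{BBMS21} has three stages. First, $\DHA$ is axiomatized by the Jankov formulas of four posets, using results of Esakia and Mardaev on cascade Heyting algebras. Next, a counterexample is built from each of the four posets with the help of a topological Matching Lemma. Lastly, the poset of a profinite diamond algebra is enlarged and given a topology, and the axioms of an Esakia space are verified, compactness by means of the Fan Theorem. Subsequently, Fornasiere \cite{For21} characterized the diamond systems that are spectra of Heyting algebras, which offers another approach to the last stage. For root systems, a proof of this characterization based on Alexander's subbase theorem is given by Fornasiere and Moraschini \cite{FM24}.

Our purpose is to prove the Main Theorem with much less machinery. We use no result of \cite{BBMS21,For21,FM24}, and the standard facts on which we do rely are stated in Section~\ref{sec:prelim}. The three stages are replaced as follows.
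\begin{itemize}
\item A counting argument shows that the inclusion $\V\subseteq\DHA$ can be tested on finite rooted posets, where it becomes a condition on the covers of each point (Section~\ref{sec:diamond}).
\item Given a point with two covers, we glue countably many copies of its upset along the pattern $i\leq k$. One limit of these copies forces the point to be the bottom of a diamond (Section~\ref{sec:gluing}).
\item Given a profinite diamond algebra $\Up(X)$, we generate a subalgebra by the complements of certain principal downsets. Its dual is automatically an Esakia space, and we only have to see that it has no new points with finite upset (Section~\ref{sec:subalgebras}).
\end{itemize}
The four forbidden posets play no role in the proof. We recover them afterwards in Section~\ref{sec:consequences}.

Several ingredients have earlier sources. The idea of choosing distinguished points to serve as limits is taken from \cite{BBMS21}. When $X$ is the order dual of a tree, our generators and their complements form the subbase used in \cite{FM24}. The Twin Lemma restates the reductions of de Jongh and Troelstra \cite{dJT66} and the coloring technique of Esakia and Grigolia \cite{EG77}. The Limit Lemma is a form of Esakia's observation that $y\mapsto\up y$ is continuous for the Vietoris topology \cite{Esa74}. The counting argument is of a kind that goes back to Kuznetsov \cite{Kuz73}; compare the bound on the number of nodes in \cite[Sec.~2]{Cit25}. What we believe to be new is the uniform construction of Section~\ref{sec:gluing} and the argument of Section~\ref{sec:subalgebras}.

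\section{Heyting algebras and their duals}\label{sec:prelim}

\subsection{Esakia duality}

For a point $x$ of a poset $X$, we write $\up x$ and $\dn x$ for its upset and downset, and put
\[
\sUp x=\up x\setminus\{x\}.
\]
The minimal elements of $\sUp x$ are the \emph{covers} of $x$. An upset is \emph{principal} if it has the form $\up c$, and a poset is \emph{rooted} if it has a least element. We let $X_\fin$ be the upset of all $x$ with $\up x$ finite, and call $X$ \emph{image-finite} if $X=X_\fin$. A map $f$ between posets is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. An injective p-morphism is an order isomorphism onto an upset.

The upsets of $X$ form a Heyting algebra $\Up(X)$ with $U\to V=\{x:\up x\cap U\subseteq V\}$. The restriction maps $\Up(X)\to\Up(\up x)$ are surjective homomorphisms and are jointly injective. So for every variety $\V$,
\begin{equation}\label{eq:local}
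\Up(X)\in\V\iff\Up(\up x)\in\V\text{ for all }x\in X.
\end{equation}

An \emph{Esakia space} is a partially ordered Stone space $Y$ in which each $\up y$ is closed and the downset $\dn W$ of each clopen set $W$ is clopen. Its clopen upsets form a subalgebra $Y^*$ of $\Up(Y)$. Conversely, the prime filters of a Heyting algebra $\A$ form an Esakia space $\A_*$, whose topology has as a base the sets $\gamma(u)\setminus\gamma(v)$ for $u,v\in A$, where $\gamma(u)=\{y:u\in y\}$. The map $\gamma\colon\A\to(\A_*)^*$ is an isomorphism, and the inverse image map $\B_*\to\A_*$ of a homomorphism $\A\to\B$ is a continuous p-morphism. A finite poset $P$ with the discrete topology is identified with $\Up(P)_*$. For this and for the next proposition, see \cite[Ch.~3]{Esa19}.

\begin{Proposition}\label{prop:esakia}
Let $Y$ be an Esakia space.
\begin{enumerate}[\normalfont (i)]
\item\label{it:sep} If $x\nleq y$, some clopen upset contains $x$ and omits $y$. Hence the order is closed in $Y\times Y$, and each $\dn y$ is closed.
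\item\label{it:max} Every nonempty closed subset of $Y$ has a maximal element.
\item\label{it:con} Each closed upset $F$ is an Esakia space, and restriction $Y^*\to F^*$ is a surjective homomorphism. Sending $F$ to its kernel is a bijection from the closed upsets of $Y$ to the congruences of $Y^*$, under which clopen upsets correspond to finitely generated congruences.
\end{enumerate}
\end{Proposition}

In particular, $\Up(F)$ is a quotient of $Y^*$ for every finite upset $F$. We also need two standard algebraic facts. The first is Jankov's Lemma in its dual form.

\begin{Lemma}[\cite{Jan69}; see also {\cite[Ch.~9]{CZ97}}]\label{lem:jankov}
Let $\mathcal K$ be a class of finite posets and $P$ a finite rooted poset. If $\Up(P)$ lies in the variety generated by $\{\Up(K):K\in\mathcal K\}$, then $P$ is a p-morphic image of an upset of a member of $\mathcal K$.
\end{Lemma}

\begin{Lemma}[\cite{RS78}]\label{lem:index}
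A congruence of finite index on a finitely generated algebra of finite type is finitely generated.
\end{Lemma}

\subsection{Profinite algebras and completions}

We call a Heyting algebra \emph{a profinite completion} if it is isomorphic to $\widehat{\B}$ for some Heyting algebra $\B$.

\begin{Theorem}\label{thm:profinite}
Let $\A$ be a Heyting algebra.
\begin{enumerate}[\normalfont (i)]
\item {\normalfont\cite[Thm.~3.6]{BB08}} $\A$ is profinite if and only if $\A\cong\Up(X)$ for an image-finite poset $X$.
\item {\normalfont\cite[Thm.~4.7]{BGMM06}} $\widehat{\A}\cong\Up((\A_*)_\fin)$.
\end{enumerate}
\end{Theorem}

The algebra $\Up(X)$ determines $X$, since its completely join-prime elements are the principal upsets. Thus $\Up(X)$ is a profinite completion if and only if $X\cong Y_\fin$ for some Esakia space $Y$.

\subsection{Twins}

Distinct points $x,y$ of a poset are \emph{twins} if $\up x\setminus\{x,y\}=\up y\setminus\{x,y\}$. Equivalently, after interchanging $x$ and $y$ if necessary,
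\[
\sUp x=\up y\qquad\text{or}\qquad\sUp x=\sUp y.
\]
A set \emph{separates} two points if it contains exactly one of them.

\begin{Lemma}[Twin Lemma]\label{lem:twin}
Let $X$ be a poset.
\begin{enumerate}[\normalfont (i)]
\item\label{it:twin1} If $x,y\in X$ are twins, the upsets that do not separate them form a subalgebra of $\Up(X)$.
\item\label{it:twin2} If $X$ is image-finite, every noninjective p-morphism $f$ with domain $X$ identifies a pair of twins.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{it:twin1}): Only closure under implication needs an argument. Suppose neither $U$ nor $V$ separates $x$ and $y$. The sets $\up x$ and $\up y$ agree outside $\{x,y\}$, and both meet $\{x,y\}$. So $\up x\cap U\subseteq V$ if and only if $\up y\cap U\subseteq V$.

(\ref{it:twin2}): Choose $x\neq y$ with $f(x)=f(y)$ and $|\up x|+|\up y|$ as small as possible. If $z>x$, then $f(z)=f(z')$ for some $z'\geq y$, and minimality gives $z=z'$. Thus $\sUp x\subseteq\up y$. By symmetry $\sUp y\subseteq\up x$, so $x$ and $y$ are twins.
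\end{proof}

\section{Diamond sequences and algebras}\label{sec:diamond}

Here we reduce the inclusion $\V\subseteq\DHA$ to a property of finite posets.

\begin{Definition}\label{def:diamond}
A \emph{diamond sequence} is a finite nonempty poset that is a linear sum of antichains, called its \emph{levels}, such that every level has one or two elements, the top and bottom levels are singletons, and no two adjacent levels both have two elements. The variety generated by the algebras $\Up(P)$, for $P$ a diamond sequence, is denoted by $\DHA$.
\end{Definition}

These posets are the nonempty finite diamond sequences of \cite[Sec.~4]{BBMS21}, so $\DHA$ is the variety defined there. We say that a point $x$ of a poset \emph{spans a diamond} if there are distinct points $a,b,c$ with
\begin{equation}\label{eq:diamond}
\sUp x=\{a,b\}\cup\up c\qquad\text{and}\qquad\sUp a=\sUp b=\up c.
\end{equation}
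We call $x$ \emph{tame} if $\sUp x$ is empty, or $\sUp x$ is principal, or $x$ spans a diamond.

\begin{Lemma}\label{lem:tame}
A finite rooted poset $P$ is a diamond sequence if and only if all its points are tame.
\end{Lemma}

\begin{proof}
In a diamond sequence, the three alternatives occur when the level just above $x$ is missing, is a singleton, or has two elements. Conversely, suppose all points are tame and let $r$ be the root. Either $P=\{r\}$, or $P$ arises from some $\up c$ by placing below it the level $\{r\}$ or the two levels $\{a,b\}$ and $\{r\}$. By induction on size, $\up c$ is a diamond sequence, and hence so is $P$.
\end{proof}

\begin{Theorem}\label{thm:finite}
The following are equivalent for a variety $\V$ of Heyting algebras:
\begin{enumerate}[\normalfont (i)]
\item\label{it:f1} $\V\subseteq\DHA$;
\item\label{it:f2} every finite rooted poset $P$ with $\Up(P)\in\V$ is a diamond sequence.
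\end{enumerate}
\end{Theorem}

\begin{proof}
(\ref{it:f1})$\Rightarrow$(\ref{it:f2}): By Lemma~\ref{lem:jankov}, there is a p-morphism $f$ from an upset of a diamond sequence onto $P$. Given $y\in P$, let $x$ be maximal in $f^{-1}(y)$, so that $\sUp y=f[\sUp x]$. If $\sUp x$ is empty or principal, so is $\sUp y$. Otherwise \eqref{eq:diamond} holds. Then $y$ spans a diamond if $f(a),f(b),f(c)$ are distinct, and $\sUp y$ equals $\up f(a)$ or $\up f(b)$ if they are not. Hence $y$ is tame.

(\ref{it:f2})$\Rightarrow$(\ref{it:f1}): It is enough to show that each finitely generated $\A\in\V$ is finite. For then $\A\cong\Up(\A_*)$ lies in $\DHA$ by (\ref{it:f2}) and \eqref{eq:local}, and $\V$ is generated by such algebras. Let $\A$ have $n$ generators and put $Y=\A_*$.

Consider $y\in Y_\fin$. As a quotient of $\A$, the algebra $\Up(\up y)$ belongs to $\V$ and has $n$ generators. So $\up y$ is a diamond sequence. Let $z_0>\dots>z_m$ be the points that form its singleton levels. For $j<m$, a point $x$ on the level just below $z_j$ is a twin of $z_j$. By the Twin Lemma some generator separates them. This generator contains $z_j$ and omits $z_{j+1}$, because $z_{j+1}\leq x<z_j$. An upset can do so for at most one $j$. Therefore $m\leq n$ and $|\up y|\leq 3n+1$.

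Being finitely generated, $\A$ has only finitely many congruences of index at most $2^{3n+1}$. By Proposition~\ref{prop:esakia}(\ref{it:con}), distinct points of $Y_\fin$ give distinct such congruences, so $Y_\fin$ is finite. The congruence corresponding to $Y_\fin$ thus has finite index and, by Lemma~\ref{lem:index}, is finitely generated. Hence $Y_\fin$ is clopen. If its complement were nonempty, it would have a maximal element $p$ by Proposition~\ref{prop:esakia}(\ref{it:max}). But then $\sUp p\subseteq Y_\fin$ would be finite, giving $p\in Y_\fin$. So $Y=Y_\fin$, and $\A$ is finite.
\end{proof}

\section{Gluing finite posets}\label{sec:gluing}

We now turn to the necessity of the condition in the Main Theorem.

\begin{Theorem}\label{thm:necessity}
If every profinite member of a variety $\V$ of Heyting algebras is a profinite completion, then $\V\subseteq\DHA$.
\end{Theorem}

One construction covers all the ways in which a point can fail to be tame.

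\begin{Proposition}\label{prop:gluing}
Let $P$ be a finite poset with least element $r$, and let $a,b$ be distinct covers of $r$. There is a poset $X$ with the following properties:
\begin{enumerate}[\normalfont (i)]
\item\label{it:g1} each principal upset of $X$ is isomorphic to a principal upset of $P$;
\item\label{it:g2} if $X\cong Y_\fin$ for an Esakia space $Y$, then $\sUp r=\{b\}\cup\up a$ and $\sUp b$ is principal.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
By Theorem~\ref{thm:finite} and Lemma~\ref{lem:tame}, it suffices to show that each point $r$ of a finite poset $P$ with $\Up(P)\in\V$ is tame. We may assume that $P=\up r$. If $r$ has at most one cover, we are done. Otherwise, take distinct covers $a,b$, and let $X$ be as in Proposition~\ref{prop:gluing}. By (\ref{it:g1}) and \eqref{eq:local}, $X$ is image-finite and $\Up(X)\in\V$. So $\Up(X)$ is profinite and, by assumption, a profinite completion. Now (\ref{it:g2}) gives $\sUp r=\{b\}\cup\up a$ and $\sUp b=\up c$ for some $c$. Interchanging $a$ and $b$, we also get $\sUp r=\{a\}\cup\up b$. As $a$ and $b$ are incomparable,
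\[
\sUp a=\sUp r\setminus\{a,b\}=\sUp b=\up c.
\]
Thus $r$ spans a diamond.
\end{proof}

The proposition rests on the following observation. Recall that in a compact Hausdorff space every sequence has a unique limit along a given ultrafilter on its index set.

\begin{Lemma}[Limit Lemma]
Let $f_k\colon P\to Y$ be a sequence of p-morphisms from a finite poset to an Esakia space. Their pointwise limit $g$ along an ultrafilter is a p-morphism.
\end{Lemma}

\begin{proof}
The map $g$ preserves the order, since the order of $Y$ is closed. Suppose that $g(p)\leq y$ and $y\notin g[\up p]$. Choose a clopen set $W$ that contains $y$ and is disjoint from the finite set $g[\up p]$. The finitely many conditions
\[
f_k(p)\in\dn W\qquad\text{and}\qquad f_k(q)\notin W\quad(q\geq p)
\]
are open and are satisfied by $g$ in place of $f_k$. So they all hold for some $k$. This contradicts $\up f_k(p)=f_k[\up p]$.
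\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
Put $T=\sUp b$ and $Q=\sUp r\setminus\up b$. Then $P$ is the disjoint union of $\{r\}$, $\{b\}$, $Q$, and $T$. Moreover, $a\in Q$, and both $T$ and $Q\cup T$ are upsets. For each $i\in\mathbb N$ take a copy $Q_i=\{q_i:q\in Q\}$ of $Q$, and form the disjoint union
\[
X=\{r_{ik}:i,k\in\mathbb N,\ i\leq k\}\ \cup\ \{b_k:k\in\mathbb N\}\ \cup\ \bigcup_{i\in\mathbb N}Q_i\ \cup\ T.
\]
For $i\leq k$, define an injection $f_{ik}\colon P\to X$ by
\[
r\mapsto r_{ik},\qquad b\mapsto b_k,\qquad q\mapsto q_i\ \ (q\in Q),\qquad t\mapsto t\ \ (t\in T).
\]
These maps cover $X$. Because $T$, $\{b\}\cup T$, and $Q\cup T$ are upsets, the set $f_{ik}[\up p]$ depends only on the point $f_{ik}(p)$. So the rule $\up f_{ik}(p)=f_{ik}[\up p]$ defines a partial order on $X$ for which each $f_{ik}$ is an isomorphism onto an upset. This gives (\ref{it:g1}). Since $a$ covers $r$, in $X$ we have
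\begin{equation}\label{eq:below}
\dn a_i=\{a_i\}\cup\{r_{ik}:k\geq i\}.
\end{equation}

To prove (\ref{it:g2}), let $X=Y_\fin$ for an Esakia space $Y$. Then each $f_{ik}$ is a p-morphism into $Y$. Fix a nonprincipal ultrafilter on $\mathbb N$ and let $\beta\in Y$ be the limit of the points $b_k$ along it. Choose $i$ so large that
\[
\beta\notin Q_i\qquad\text{and}\qquad\beta\neq b_k\text{ for all }k\geq i.
\]
Let $g$ be the limit of $(f_{ik})_{k\geq i}$ along the same ultrafilter, and put $x=g(r)$. We have $g(b)=\beta$, and $g$ agrees with every $f_{ik}$ on $Q\cup T$. By the Limit Lemma,
\begin{equation}\label{eq:limit}
\up x=\{x,\beta\}\cup Q_i\cup T\qquad\text{and}\qquad\up\beta=\{\beta\}\cup T.
\end{equation}
In particular, $x\in Y_\fin=X$ and $x\leq a_i$. We cannot have $x=r_{ik}$ with $k\geq i$, since $b_k$ lies above $r_{ik}$ but does not belong to $\{r_{ik},\beta\}\cup Q_i\cup T$. So $x=a_i$ by \eqref{eq:below}, and \eqref{eq:limit} yields
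\[
\{\beta\}\cup Q_i\cup T=\up a_i=f_{ii}[\up a]\subseteq Q_i\cup T.
\]
It follows that $\up a=Q\cup T$, that is, $\sUp r=\{b\}\cup\up a$. As $\beta\notin Q_i$, it also follows that $\beta\in T$. Hence $\sUp b=T=\up\beta$ by \eqref{eq:limit}.
\end{proof}

\begin{Example}
Let $P=\{r,a,b\}$, with $a$ and $b$ maximal. Then $X$ has maximal points $a_i$ and $b_k$, together with one point $r_{ik}$ below $a_i$ and $b_k$ whenever $i\leq k$. Since $\sUp b=\emptyset$ is not principal, $\Up(X)$ is profinite but is not a profinite completion.
\end{Example}

\section{Subalgebras of profinite diamond algebras}\label{sec:subalgebras}

The remaining half of the Main Theorem comes from the next result.

\begin{Proposition}\label{prop:subalgebra}
If $X$ is an image-finite poset with $\Up(X)\in\DHA$, then $\Up(X)$ has a subalgebra $\B$ such that $(\B_*)_\fin\cong X$.
\end{Proposition}

\begin{proof}[Proof of the Main Theorem]
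Necessity is Theorem~\ref{thm:necessity}. For sufficiency, let $\V\subseteq\DHA$ and let $\A\in\V$ be profinite. By Theorem~\ref{thm:profinite}, $\A\cong\Up(X)$ with $X$ image-finite. For $\B$ as in Proposition~\ref{prop:subalgebra}, the same theorem gives $\widehat{\B}\cong\Up(X)\cong\A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subalgebra}]
For each \emph{nonprincipal} upset $S$ of the form $\sUp x$ with $x\in X$, choose one point $d_S\in X$ with $\sUp d_S=S$. (The empty set counts as nonprincipal.) Let $N$ be the set of points of $X$ that were not chosen, and let $\B$ be the subalgebra of $\Up(X)$ generated by the upsets
\[
U_x=X\setminus\dn x\qquad(x\in N).
\]
Put $Y=\B_*$ and define $e\colon X\to Y$ by $e(x)=\{U\in B:x\in U\}$. Then $e^{-1}[\gamma(U)]=U$ for all $U\in B$.

\begin{Claim}\label{cl:embed}
The map $e$ is an injective p-morphism with dense image.
\end{Claim}

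\begin{proof}
On each finite upset $\up x$, the map $e$ is the dual of the restriction homomorphism $\B\to\Up(\up x)$. So $e$ is a p-morphism. If a basic open set $\gamma(U)\setminus\gamma(V)$ is nonempty, then $U\nsubseteq V$, and it contains $e(x)$ for any $x\in U\setminus V$. So the image is dense.

By the Twin Lemma, injectivity follows if some member of $\B$ separates any given twins $x,y$. If $\sUp x=\up y$, then $x\in N$. If $\sUp x=\sUp y$, then at most one of the two points was chosen, so we may assume $x\in N$. In both cases $y\nleq x$, and $U_x$ separates $x$ and $y$.
\end{proof}

From now on we regard $X$ as a dense upset of $Y$, and compute upsets and downsets in $Y$. In particular, $X\subseteq Y_\fin$.

\begin{Claim}\label{cl:open}
For $x\in N$ we have $\dn x=Y\setminus\gamma(U_x)$. In particular, $\dn x$ is open.
\end{Claim}

\begin{proof}
The set $Z=Y\setminus\gamma(U_x)$ is a clopen downset containing $x$, so $\dn x\subseteq Z$. The open set $Z\setminus\dn x$ is disjoint from the dense set $X$, and is therefore empty.
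\end{proof}

Suppose that $Y_\fin\neq X$. Take a maximal element $p$ of $\up y\setminus X$, for some $y\in Y_\fin\setminus X$. Then $p\notin X$, and $S=\sUp p$ is a finite subset of $X$.

\begin{Claim}\label{cl:twin}
The point $p$ has a twin $x\in X$ with $\up x\cap N=\up p\cap N$.
\end{Claim}

\begin{proof}
If $S=\up c$, take $x=c$. If $S$ is nonprincipal, it is enough to find some $w\in X$ with $\sUp w=S$. For then $d_S$ is defined and lies outside $N$, so we can take $x=d_S$.

If $S=\emptyset$, let $w$ be a maximal point of $X$. One exists because $X$ is image-finite and, by density, nonempty. Now let $S$ be nonempty and nonprincipal. The algebra $\Up(\up p)$ is a quotient of $\B\in\DHA$, so $\up p$ is a diamond sequence by Theorem~\ref{thm:finite}. Hence $p$ spans a diamond, say
\[
S=\{a,b\}\cup\up c\qquad\text{and}\qquad\sUp a=\sUp b=\up c.
\]
As $\sUp a$ and $\sUp b$ are principal, $a,b\in N$. By Claim~\ref{cl:open}, $\dn a\cap\dn b$ is an open neighborhood of $p$, so it contains some $z\in X$. The poset $\up z$ is also a diamond sequence, and the incomparable points $a,b$ form one of its levels. The point $w$ on the level just below satisfies $w\in X$ and $\sUp w=\up a\cup\up b=S$.
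\end{proof}

By Claims~\ref{cl:open} and~\ref{cl:twin}, none of the sets $\gamma(U_v)$ with $v\in N$ separates the twins $p$ and $x$. These sets generate $Y^*$. So by the Twin Lemma no clopen upset separates $p$ and $x$, contrary to Proposition~\ref{prop:esakia}(\ref{it:sep}). We conclude that $Y_\fin=X$.
\end{proof}

\section{Consequences}\label{sec:consequences}

The proof of the Main Theorem is now complete. Two further results of \cite{BBMS21} can be read off from Section~\ref{sec:diamond}. One is that $\DHA$ is locally finite, which was shown in the proof of Theorem~\ref{thm:finite}. The other is the description of $\DHA$ by forbidden posets. Let $P_1$ and $P_2$ be the five-element lattices $M_3$ and $N_5$, let $P_3$ consist of a root and two maximal points, and let $P_4$ be the linear sum of antichains of sizes $1,2,2,1$.

\begin{Corollary}[{\cite[Sec.~4]{BBMS21}}]
A variety $\V$ of Heyting algebras is contained in $\DHA$ if and only if it contains none of $\Up(P_1),\dots,\Up(P_4)$.
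\end{Corollary}

\begin{proof}
No $P_j$ is a diamond sequence, so one direction follows from Theorem~\ref{thm:finite}. For the other, let $\V\nsubseteq\DHA$. Take a finite rooted poset $P$ of least size such that $\Up(P)\in\V$ and $P$ is not a diamond sequence, and let $r$ be its root. Then $\up x$ is a diamond sequence for all $x>r$. So $r$ is not tame and has at least two covers. It suffices to map $P$ onto some $P_j$ by a p-morphism, since $\Up(P_j)$ then embeds in $\Up(P)$.

Suppose first that $P$ has several maximal points, and let $m$ be one of them. Each $x>r$ lies below exactly one maximal point, so collapsing each of $\sUp r\cap\dn m$ and $\sUp r\setminus\dn m$ to a point gives $P_3$.

Now suppose that $P$ has a greatest element. If $r$ has at least three covers, map them onto the atoms of $P_1$ and send the rest of $\sUp r$ to the top. Otherwise $r$ has exactly two covers $a,b$. If $\sUp a\neq\sUp b$, say $\sUp b\nsubseteq\sUp a$, then collapsing each of $\sUp a$ and $\sUp b\setminus\sUp a$ gives $P_2$. If $\sUp a=\sUp b$, this set is nonempty, and it is nonprincipal because $r$ is not tame. So $a$ spans a diamond, say $\sUp a=\{a',b'\}\cup\up c$, and collapsing $\up c$ gives $P_4$.
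\end{proof}

As observed in \cite{BBMS21}, this makes it decidable whether all profinite members of a finitely axiomatized variety of Heyting algebras are profinite completions: one tests the axioms in four finite algebras.

\end{document}
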